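# Buckling of scroll waves at finite amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scroll wave with negative filament tension buckles when its layer exceeds a critical thickness. The existing theory assumes small tension, small amplitude and no twist. We remove the last two assumptions. For the complete third-order filament equations, the buckled filament is a precessing Euler elastica, and we find its whole bifurcation diagram and a stability criterion. Without twist, a subcritical branch never restabilizes, while a supercritical one has a single fold, which limits the layer thickness. The twist generated by buckling changes the amplitude law already at onset, and can produce hysteresis.

---

Scroll waves are the rotating patterns of three-dimensional excitable media, such as the Belousov–Zhabotinsky reaction and cardiac muscle. Their slow evolution reduces to the motion of a curve, the filament, and of the rotation phase along it [1,2]. If the filament tension $\gamma_1$ is negative, filaments lengthen. In a large volume this leads to turbulence, a possible mechanism of fibrillation [2,3].

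In thin layers an ordered regime comes first [4,5]. Dierckx, Verschelde, Selsil and Biktashev [5] showed that a rigidity $e_1>0$ keeps the filament straight up to the thickness $L_*=\pi/k_*$, where $k_*^2=-\gamma_1/e_1$. Just above it, they found a precessing S-shaped filament of amplitude

$$
A\approx\frac{L_*}{\pi}\sqrt{\frac{8e_1}{3b_1-2e_1}}\sqrt{\frac{L-L_*}{L_*}}, \tag{1}
$$

provided the cubic curvature coefficient satisfies $b_1>2e_1/3$. This result neglects twist and requires both $|\gamma_1|$ and $|L-L_*|$ to be small. It cannot describe the strong buckling with hysteresis seen in the same paper at the weakest tension. Equations coupling curvature to twist were later derived by Dierckx and Verschelde [6], extending the ribbon model [7]. To our knowledge, their buckled solutions of finite amplitude have not been obtained.

In this Letter, we find these solutions and study their stability. The idea is that, as $\gamma_1\to0$, the leading motion is the binormal drift, as for a vortex line in an ideal fluid. That analogy was recently applied to oscillating scroll rings [8]. Here the drift fixes a family of shapes, the rotating elasticae of Hasimoto [9], and the weaker terms select one member. Similar selection arguments are known for the perturbed nonlinear Schrödinger equation [10].

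Let $\vec R(s,t)$ be the filament, $s$ its arc length, $\vec T$ its tangent, $\psi=\partial_s\vec T$ its curvature vector and $w$ the twist. We write normal vectors as complex numbers in a Fermi frame, so that $i$ means $\vec T\times$, and denote $\partial_s$ by a prime. The normal velocity $V$ and the rotation rate $\dot\phi$ obey [6]

$$
\begin{aligned}
V&=\gamma\psi-e\psi''+(aw^2+b|\psi|^2+dw')\psi+cw\psi',\\
\dot\phi&=\omega_0+a_0w^2+b_0|\psi|^2+d_0w',
\end{aligned}\tag{2}
$$

with $\gamma=\gamma_1+i\gamma_2$, and likewise for $a,\dots,e$. Since $(\partial_s^4\vec R)_\perp=\psi''-|\psi|^2\psi$, our $b$ is the $b+e$ of an equation written with that projection. Equation (1) holds in the present convention.

The walls $z=0,L$ are no-flux boundaries, where $\vec T=\hat z$ and $\psi'=w=0$. We assume $e_1>0$, $d_0>0$ and the generic condition $\gamma_2\ne0$, and let $\gamma_1\to0^-$ with the other coefficients fixed. The twist-free model of [5] is the case $a=c=d=0$.

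At leading order, precession with angular velocity $\Omega$ requires $i\gamma_2\psi=\Omega(\hat z\times\vec R)_\perp$. Put $\Omega=-\gamma_2\alpha^2$ and measure lengths in units of $1/\alpha$. A plane curve with $\vec T=(\sin\theta,0,\cos\theta)$ is a solution if its curvature $\kappa=\theta'$ equals $-x$. Then $\theta''=-\sin\theta$, which is Euler's elastica. Its S-shaped solution, on $0\le s\le2K$, is

$$
\kappa=2\sqrt m\,\mathrm{cn}(s|m),\qquad \cos\theta=\tfrac12\kappa^2-\lambda,\qquad \lambda=2m-1. \tag{3}
$$

Here $K(m)$ and $E(m)$ denote the complete elliptic integrals. In the original units,

$$
\alpha L=\ell\equiv2(2E-K),\qquad \frac AL=\frac{2\sqrt m}{\ell},\qquad \Omega=-\gamma_2\frac{\ell^2}{L^2}. \tag{4}
$$

Thus $\Omega L^2/\gamma_2$ is a universal function of $A/L$. The curve stays inside the layer for $m<m_w\approx0.73$, the classical value at which the elastica touches its mirror image.

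Curvature makes the rotation rate nonuniform, so a buckled scroll twists itself. In a steady state $\dot\phi-\Omega\cos\theta$ is independent of $s$. With $B=b_0+\gamma_2/2$ and $w=\alpha BW/d_0$, this gives

$$
W'+\mu W^2+\kappa^2=\mathrm{const},\qquad W(0)=W(2K)=0, \tag{5}
$$

where $\mu=a_0B/d_0^2$. The Cole–Hopf substitution, familiar in twist dynamics [11], gives the unique solution $W=\chi'/(\mu\chi)$. Here $\chi$ is the Neumann ground state of the Lamé operator $-\partial_s^2-\mu\kappa^2$. For $\mu=0$, $W$ is $-4$ times Jacobi's zeta function.

The parameter $m$ is selected by the balance of filament length $S$, the quantity used in [2] to define tension. The binormal drift drops out of this balance exactly:

$$
-\dot S=\int\Big\{\big[\gamma_1+b_1|\psi|^2+a_1w^2+(d_1-\tfrac12c_1)w'\big]|\psi|^2+e_1|\psi'|^2-c_2w\,\mathrm{Im}(\bar\psi\psi')\Big\}ds. \tag{6}
$$

Let $\langle\cdot\rangle$ be the average over $[0,2K]$, and define

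$$
M=\langle\kappa^2\rangle=4\Big(\frac EK-1+m\Big),\qquad
\rho=\frac{\langle\kappa^4\rangle}{M}=\frac{8\lambda}{3}+\frac{16m(1-m)}{3M}.
$$

Since $\kappa''=\lambda\kappa-\kappa^3/2$, we have $\langle\kappa'^2\rangle=(\rho/2-\lambda)M$. Setting $\dot S=0$ gives the bifurcation diagram

$$
L=\mathcal L(m)\equiv\frac{2L_*}{\pi}(2E-K)\sqrt{\Phi(m)}, \tag{7}
$$

$$
\Phi(m)=1-2m+\beta\rho+\frac{p\langle W'\kappa^2\rangle+r\langle W^2\kappa^2\rangle}{M}, \tag{8}
$$

where

$$
\beta=\frac{b_1}{e_1}+\frac12,\qquad p=\frac{(d_1-c_1/2)B}{e_1d_0},\qquad r=\frac{a_1B^2}{e_1d_0^2}.
$$

This condition is also sufficient. For each $m\in(0,m_w)$ with $\Phi(m)>0$, and all small enough $|\gamma_1|$, Eqs. (2) have an exact precessing solution described by Eqs. (3)–(8) with relative error $O(\gamma_1)$; see Appendix A.

Near onset, $(\mathcal L/L_*)^2=1+C_1m+C_2m^2+O(m^3)$, with

$$
C_1=\frac{3b_1-2e_1}{e_1}-p,\qquad C_2=\frac{r-\beta}{2}-\frac{55}{32}-\frac{11}{8}C_1. \tag{9}
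$$

As $m\approx(\pi A/2L_*)^2$, we recover Eq. (1) when $p=0$. In general, twist enters at the same order as the terms kept in Eq. (1), and the condition for a supercritical bifurcation becomes

$$
3b_1-2e_1>\frac{(d_1-c_1/2)(b_0+\gamma_2/2)}{d_0}. \tag{10}
$$

Stability is analysed in Appendix B. Apart from symmetry modes and decaying twist modes, the filament has one amplitude mode and a sequence of vibration modes. To leading order, the amplitude mode grows at the rate

$$
\sigma_1=-2e_1k_*^2\,\frac{d\ln\mathcal L/dm}{dS/dm}\int|\psi|^2ds, \tag{11}
$$

where $S=2KL/\ell$ is differentiated at fixed $L$, so that $dS/dm>0$. This mode is therefore damped where $\mathcal L(m)$ rises and unstable where it falls.

The vibration modes $n=2,3,\dots$ have frequencies $\gamma_2\alpha^2\nu(\zeta_n)$ in the precessing frame. Here $\nu(\zeta)=\sqrt{\zeta^4+2\lambda\zeta^2+1}$, and $\zeta_n$ is the positive root of

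$$
Q(\zeta_n)\equiv\int_0^{\zeta_n}\frac{\zeta^2-\ell/(2K)}{\nu(\zeta)}\,d\zeta=\frac{(n-2)\pi}{2K}. \tag{12}
$$

Put $q=\zeta_n^2$ and $P=q+\lambda-\kappa^2/2$. In the twist-free model, their growth rates are

$$
\sigma_n=-\frac{e_1\alpha^4q}{2\langle P\rangle}\Big\{\nu^2+\langle P^2\rangle+(1-2\beta)I+\beta\big[(4M-2\rho)(q+\lambda)-\rho M\big]\Big\}, \tag{13}
$$

where $I=O(m^2)$ is a quadrature given in Appendix B.2. At small tension the buckled scroll is linearly stable if all $\sigma_n<0$, $n\ge1$, and unstable if any is positive. As $m\to0$, Eq. (13) reduces to the straight-filament rate $-e_1k_*^4n^2(n^2-1)$.

Without twist, there are only two kinds of diagram.

- If $b_1\le2e_1/3$, then $\mathcal L$ decreases along the entire branch. The buckled state is unstable at every amplitude.
- If $b_1>2e_1/3$, then $\mathcal L$ has exactly one maximum, at some $m<0.36$, and the branch is unstable beyond it. A stable state thus has $A<0.56L$, whatever the kinetics. For $b_1\le5e_1$ we prove that all vibration modes are damped, so the state is stable all the way from onset to the fold. For larger $b_1$, Eq. (13) decides.

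In neither case is the branch stable below $L_*$. The twist-free branch therefore cannot reproduce, at small tension, the hysteresis in Fig. 3(c) of [5].

Twist does allow hysteresis. Suppose that $r>\beta+55/16$ and that $C_1$ is slightly negative. By Eq. (9), $\mathcal L$ has a minimum at $m\approx-C_1/(2C_2)$, beyond which $\sigma_1<0$. The vibration modes are damped too, because $m$ is small (Appendix B.5). Stable straight and buckled scrolls then coexist for

$$
1-\frac{C_1^2}{8C_2}\lesssim\frac{L}{L_*}<1. \tag{14}
$$

To summarize, a weakly negative tension bends a transmural filament into an elastica, whose amplitude, precession rate and twist follow from Eqs. (3)–(8) at any distance from onset. The branch exists only up to a finite thickness, and it can be stable below $L_*$ only through twist. These results concern Eqs. (2), whose range of validity may be narrow for some kinetics [8]. With twist, we have proved damping of the vibration modes only for small $m$. To decide whether twist causes the hysteresis simulated in [5], one needs the coefficients of that medium, which we have not computed. The relation (4) between amplitude and precession can be tested knowing only $\gamma_2$.

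## Appendices

Appendix A constructs the buckled state and determines the shape of its branch. Appendix B treats stability. Lengths are in units of $1/\alpha$, time is in units of $1/\alpha^2$, and $\epsilon=\alpha^2$. By reflection in the walls, displacements are even and $4K$-periodic, and twist is odd. We write $\|\cdot\|_j$ for the Sobolev norm of order $j$.

## A. Supplementary material on the buckled state

### A.1 Variations of the elastica

Put $\gamma_1=-\epsilon e_1\hat\Phi$, with $\hat\Phi$ unknown, so that $V=i\gamma_2\psi+\epsilon V_1$. Let $\Theta=(\hat z\times\vec R)_\perp$ and $U=(\hat z\times\vec R)\cdot\vec T$. Precession at the rate $-\gamma_2$ means

$$
\mathcal F\equiv\gamma_2(i\psi+\Theta)+\epsilon V_1=0,\qquad \dot\phi+\gamma_2(T_z-Uw)=\mathrm{const}. \tag{15}
$$

The term $Uw$ arises because rigidly rotating points slide along the filament.

Under a normal displacement $\xi=\xi_1+i\xi_2$,

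$$
\delta(ds)=-(\psi\cdot\xi)\,ds,\qquad \delta\psi=\xi''+(\psi\cdot\xi)\psi,\qquad \delta\Theta=iT_z\xi-U\xi'. \tag{16}
$$

Also $U'=\psi\cdot\Theta$. On the elastica $U=0$, and $\delta(i\psi+\Theta)=-i(H_1\xi_1+iH_2\xi_2)$, where

$$
H_1=-\partial_s^2+\lambda-\tfrac32\kappa^2,\qquad H_2=-\partial_s^2+\lambda-\tfrac12\kappa^2 .
$$

Direct substitution gives

$$
H_2\kappa=H_1\kappa'=0,\quad H_1(\mathrm{cn}\,\mathrm{dn})=-3m\,\mathrm{cn}\,\mathrm{dn},\quad H_21=-\cos\theta,\quad H_1\cos\theta=-1 .
$$

Both $\kappa$ and $\mathrm{cn}\,\mathrm{dn}$ have one zero in $(0,2K)$. Hence, with Neumann conditions, $H_2$ has one negative eigenvalue and the kernel $\kappa$, and the two lowest eigenvalues of $H_1$ are negative. The third eigenvalue of $H_1$ is positive. Otherwise Sturm's comparison theorem would force $\kappa'$ to vanish between the two zeros of its eigenfunction.

### A.2 Existence

Fix $m$ and the thickness $\ell$, and seek the filament as a normal graph $\xi$ over the elastica, with $\langle\kappa\xi_2\rangle=0$.

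The second of Eqs. (15) determines $w$ and the constant smoothly in terms of $\xi$. Indeed, its linearization $d_0\delta w'+2a_0w\,\delta w-\delta(\mathrm{const})$, with $\delta w=0$ at both ends, is inverted by a positive integrating factor.

We first solve $\mathcal F=h\kappa$ for $\xi$ and a real number $h$, taking components in the frame of the elastica. By A.1, the linearization is invertible at $\epsilon=0$. The term $-\epsilon e\xi''''$ is a singular perturbation. However, $i\gamma_2$ and $e$ are not parallel in the complex plane, so

$$
|i\gamma_2(1+k^2)+\epsilon ek^4|\ge\mathrm{const}\cdot(1+k^2+\epsilon k^4). \tag{17}
$$

The reciprocal of this symbol converges uniformly in $k$ as $\epsilon\to0$. The linearization with this term included therefore has a uniformly bounded inverse, from the norm $\|\cdot\|_j$ to the norm $\|\cdot\|_{j+2}+\epsilon\|\cdot\|_{j+4}$.

The remaining linear terms carry a factor $\epsilon$ and at most three derivatives, so they have size $O(\sqrt\epsilon)$ in these norms. The nonlinear remainder is uniformly quadratic for $j\ge1$, because $\xi'''$ and $\xi''''$ enter $\mathcal F$ only linearly and with a factor $\epsilon$. The contraction principle gives a solution, continuous in the parameters, with $\|\xi\|_j=O(\epsilon)$ for any fixed $j$.

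Now take the scalar product of $\mathcal F$ with $\psi$ and integrate. The $\gamma_2$ terms vanish, since $\psi\cdot\Theta=U'$ and $U=0$ on the walls. By Eq. (6),

$$
h=\epsilon e_1\big[\Phi(m)-\hat\Phi+O(\epsilon)\big].
$$

For a given small $\gamma_1$, vary $\hat\Phi$ with $\epsilon=-\gamma_1/(e_1\hat\Phi)$. Then $h$ changes sign, and so vanishes at some $\hat\Phi=\Phi(m)+O(\epsilon)$. Since $L/L_*=\ell\sqrt{\hat\Phi}/\pi$, this proves Eq. (7).

### A.3 Shape of the branch

We have $\rho=\frac83\lambda+\frac23Y$, where $Y=K/(dK/dm)$. Legendre's equation for $K$ gives

$$
m(1-m)\Big(\frac{dY}{dm}-1\Big)=(1-2m)Y-\frac{Y^2}{4}.
$$

The Taylor coefficients of $Y$ are $Y_0=4$, $Y_1=-7/2$, $Y_2=-3/16$ and, for $j\ge3$,

$$
(j+1)Y_j=\Big(j-\frac54\Big)Y_{j-1}-\frac14\sum_{l=2}^{j-2}Y_lY_{j-l}.
$$

By induction, $Y_j<0$ for all $j\ge1$. As $Y$ is analytic along $[0,1)$, Pringsheim's theorem shows that the series converges there.

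Thus $\rho=3m-m^2/8-\dots$ is concave, with $\rho(1)=8/3$. It is increasing for $m<8/9$, where $\rho\le3m<\rho(1)$. Using $M=16m(1-m)/(3\rho-8\lambda)$, we also obtain

$$
\frac{8m}{3}\le\rho\le3m,\qquad \frac{16m(1-m)}{8-7m}\le M\le2m. \tag{18}
$$

Next, $\ell/\pi=1-\frac34m-\frac{15}{64}m^2-\frac{35}{256}m^3-\dots$, with all further coefficients negative. So $\ell$ is decreasing and concave.

Consider the twist-free case, $\Phi=1-2m+\beta\rho$. If $\beta<0$, both $\ell$ and $\Phi$ decrease. If $\beta\ge0$, then $\Phi$ is concave, and $\ln\mathcal L$ is strictly concave wherever $\Phi>0$. Its initial slope is $C_1/2$, so $\mathcal L$ decreases throughout when $C_1\le0$.

When $C_1>0$, concavity and $\Phi(0)>0$ give $d\ln\Phi/dm<1/m$. Hence $\mathcal L$ decreases wherever

$$
\frac1\pi\Big(\ell+2m\frac{d\ell}{dm}\Big)=1-\frac94m-\frac{75}{64}m^2-\frac{245}{256}m^3-\dots
$$

is negative. The terms shown already make it negative at $m=0.36$, where $A/L\approx0.553$. There is therefore exactly one maximum, below that value.

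To derive Eq. (9), multiply Eq. (5) by $\kappa^2-M$ and average:

$$
\langle W'\kappa^2\rangle=-M(\rho-M)-\mu\langle W^2(\kappa^2-M)\rangle .
$$

Since $W=-m\sin2s+O(m^2)$, the last average is $O(m^4)$. With $M=2m-m^2/4+O(m^3)$, we find

$$
\Phi=1+(3\beta-2-p)m+\Big(\frac r2-\frac{\beta+p}{8}\Big)m^2+O(m^3).
$$

Multiplication by $(\ell/\pi)^2=1-\frac32m+\frac3{32}m^2+O(m^3)$ gives Eq. (9).

## B. Supplementary material on stability

### B.1 Spectrum of the binormal flow

At $\epsilon=0$, perturbations in the precessing frame obey

$$
\dot\xi_1=\gamma_2H_2\xi_2,\qquad \dot\xi_2=-\gamma_2H_1\xi_1 .
$$

This is also the linearization about a cnoidal wave of the nonlinear Schrödinger equation. Sections B.1 and B.2 adapt the eigenvalue count and squared eigenfunctions known for that problem [12].

The flow conserves the energy $\langle\xi\cdot H\xi\rangle$, where $H=\mathrm{diag}(H_1,H_2)$. It also conserves the symplectic form [13] $\langle\xi\wedge\eta\rangle=\langle\xi_1\eta_2-\xi_2\eta_1\rangle$.

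Four vectors span an invariant subspace: the translations $(\cos\theta,0)$ and $(0,1)$, the rotation $(0,\kappa)$, and the displacement $(\xi_a,0)$ to a neighbouring elastica in the same layer. Both translations have energy $-\ell/(2K)$. Varying $\kappa=-\alpha^2x$ gives $H_1\xi_a=-\kappa\,\delta(\alpha^2)$. Since $\delta S=-\int\kappa\xi_a\,ds$,

$$
\int\xi_aH_1\xi_a\,ds=\delta(\alpha^2)\,\delta S<0,
$$

because $\alpha$ decreases and $S$ increases with $m$.

The first two vectors are even about the midpoint and the last two are odd. So the subspace is symplectic, and it accounts for all three negative directions of $H$ and its kernel. Its symplectic complement is invariant and $H$-orthogonal to it, and the energy is positive definite there. All other eigenvalues are thus of the form $\pm i\gamma_2\nu$, $\nu>0$, with real vibration modes

$$
H_1\xi_1=\nu\xi_2,\qquad H_2\xi_2=\nu\xi_1,\qquad \langle\xi_1\xi_2\rangle>0. \tag{19}
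$$

### B.2 Vibration modes

For any solution of $H_1f=\nu g$, $H_2g=\nu f$, put $u=(\kappa'g-\kappa g')/\nu$, so that $u'=\kappa f$. Differentiation shows that

$$
\mathcal K(f,g)=(g',\,f'+\kappa u)
$$

is again a solution. On $4K$-periodic solutions, $\mathcal K$ is skew with respect to the form $\int_0^{4K}(f\tilde g+g\tilde f)\,ds$, and it annihilates the translation mode. The form is positive on vibration modes, so these can be chosen as eigenvectors of $\mathcal K^2$, with eigenvalue $-q$. Then

$$
q\nu\langle\xi_1\xi_2\rangle=\langle\xi_2'H_1\xi_2'\rangle\ge0,
$$

because $\kappa'$ is the Dirichlet ground state of $H_1$. Equality requires $\xi_2'\propto\kappa'$, which gives only the translation. So $q=\zeta^2>0$.

Each vibration mode is therefore the real part of a complex solution with $\mathcal K=i\zeta$; here $i$ is the ordinary imaginary unit. Such a solution satisfies

$$
\begin{gathered}
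u'=\kappa f,\qquad f'=-\kappa u+i\zeta g,\qquad g'=i\zeta f,\\
\nu u=\kappa'g-i\zeta\kappa f,\qquad \nu f=Pg+i\zeta\kappa u,\qquad \nu g=Pf+\kappa'u .
\end{gathered}\tag{20}
$$

The first line is a Frenet system for $\mathbf v=(u,f,ig)$. It is also solved by $\mathbf n=(P,-\kappa',\zeta\kappa)$. The second line reads $\mathbf v\times\mathbf n=i\nu\mathbf v$, and the Frenet system preserves this relation. So for each $\zeta$ there is one solution up to a factor, and $\nu^2=|\mathbf n|^2=q^2+2\lambda q+1$.

Normalize it by $f(0)=\nu$. Then $v_j\bar v_k=\nu^2\delta_{jk}-n_jn_k-i\nu\varepsilon_{jkl}n_l$, and in particular

$$
|u|^2=\nu^2-P^2,\quad |f|^2=\nu^2-\kappa'^2,\quad |g|^2=\nu^2-q\kappa^2,\quad f\bar g=\nu P+i\zeta\kappa\kappa'. \tag{21}
$$

Moreover, $(\arg f)'=\zeta\nu(P+\kappa^2)/|f|^2$. This gives $f$ and $g$ by quadrature, and we define

$$
I=\langle f^2+g^2\rangle .
$$

A shift by $2K$ multiplies $(\kappa u,f,g)$ by a factor $\exp(2iKQ)$, with $Q(0)=0$. Integrating $(\bar{\mathbf v}\cdot\partial_\zeta\mathbf v)'=2i\nu P$ gives $dQ/d\zeta=\langle P\rangle/\nu$, as in Eq. (12). Neumann modes correspond to the factors $\pm1$. For them $\langle fg\rangle=0$, since $(g^2)'=2i\zeta fg$, and so $\langle\xi_1\xi_2\rangle=\nu\langle P\rangle/2$.

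The function $Q$ first decreases and then increases without bound. It cannot reach $-\pi/(2K)$ while decreasing, as that would give a mode violating Eq. (19). Hence Eq. (12) lists all the vibration modes.

Finally, all these modes have $\nu>1$, so their eigenvalues are simple and distinct from the translational ones. This is clear for $\lambda\ge0$. For $\lambda<0$,

$$
Q(\sqrt{-2\lambda})<\int_0^{-2\lambda}\frac{q+\lambda}{2\nu\sqrt q}\,dq<0,
$$

because $(q+\lambda)/\nu$ is odd about $q=-\lambda$. Thus $\zeta_n^2>-2\lambda$.

### B.3 Small nonzero tension

Linearize about the solution of A.2, with its arc length rescaled to $[0,2K]$. Let $v$ be the gradient of the phase perturbation, and let $J$ be the real matrix of $\vec T\times$. The eigenvalue problem has the form

$$
\begin{aligned}
\Lambda\xi&=-\gamma_2JH\xi-\epsilon(e_1+e_2J)\xi''''+\epsilon\mathcal R_1(\xi,v),\\
\Lambda v&=\big[d_0v'+(2a_0w+O(\epsilon))v\big]'+\mathcal R_2\xi .
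\end{aligned}
$$

The operators $\mathcal R_{1,2}$ have uniformly smooth coefficients. They contain at most three derivatives of $\xi$ and one of $v$.

The operator acting on $v$ is of Sturm–Liouville type. Its eigenvalues are the nonzero Neumann eigenvalues of a diffusion with drift, and so are negative. For $\mathrm{Re}\,\Lambda\ge0$ we therefore have $\|v\|_j\le C\|\xi\|_{j+1}$.

Take the Hermitian product of the first equation with $H\xi$. After integration by parts and interpolation,

$$
\mathrm{Re}\,\Lambda\int\bar\xi\cdot H\xi\,ds\le-\epsilon\big(\tfrac12e_1\|\xi'''\|_0^2-C\|\xi\|_0^2\big).
$$

If the energy is nonnegative, this bounds $\|\xi\|_3/\|\xi\|_0$. If it is negative, $\|\xi\|_1/\|\xi\|_0$ is bounded already. In both cases, projection on the low Fourier modes shows that $\Lambda$ is bounded uniformly in $\epsilon$. So no instability comes from short waves.

Estimate (17), with a large positive constant added to the symbol, shows that the resolvent converges in norm as $\epsilon\to0$. Bounded eigenvalues and their spectral projections therefore converge to those at $\epsilon=0$ [14]. The symmetry modes remain neutral, and we need only follow the other eigenvalues of B.1.

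Modulo rotations, the zero eigenvalue is simple. Its eigenvector is tangent to the family of elasticae in the given layer, each carrying its steady twist. On that family, Eq. (6) reads, in the original units,

$$
\dot S=e_1k_*^2\Big(1-\frac{\mathcal L(m)^2}{L^2}\Big)\int|\psi|^2ds .
$$

Equation (6) is exact and invariant under rotations. Linearizing it along the perturbed eigenvector, and letting $\epsilon\to0$, gives Eq. (11).

For the vibration modes, define $D[Z]\xi=\delta Z-(\psi\cdot\xi)Z$ for any normal field $Z$. The variation $\delta Z$ includes that of the twist. Since $\mathcal F=0$ on the steady filament, $\dot\xi=D[\mathcal F]\xi$.

By Eq. (16), the fields $i\psi$ and $\Theta$ contribute $(\xi\cdot\eta'-\xi'\cdot\eta)'$ and $-(U\,\xi\wedge\eta)'$ to $\partial_t(\xi\wedge\eta)$. Both integrate to zero. Any two solutions of the linearized equations thus satisfy the exact identity

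$$
\frac{d}{dt}\langle\xi\wedge\eta\rangle=\epsilon\big\langle D[V_1]\xi\wedge\eta+\xi\wedge D[V_1]\eta\big\rangle. \tag{22}
$$

Apply it to the real and imaginary parts of an eigenmode, which tend to $(\xi_1,0)$ and $(0,\xi_2)$. The left side is $2\,\mathrm{Re}\,\Lambda\,\langle\xi\wedge\eta\rangle$. This determines $\sigma_n$ from unperturbed quantities alone.

### B.4 Growth rates without twist

Reflection in the plane of the elastica shows that terms with real coefficients give a diagonal $D=\mathrm{diag}(D_1,D_2)$. Terms with imaginary coefficients give an off-diagonal $D$ and drop out of Eq. (22). To leading order,

$$
2\,\mathrm{Re}\,\Lambda\,\langle\xi_1\xi_2\rangle=\epsilon\langle\xi_2D_1\xi_1+\xi_1D_2\xi_2\rangle. \tag{23}
$$

By Eq. (8), the part of $V_1$ with real coefficients is

$$
e_1\big(-V_E-\beta\rho\psi+\beta|\psi|^2\psi\big),\qquad V_E=\psi''+\tfrac12|\psi|^2\psi-\lambda\psi .
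$$

We evaluate the average on the right of Eq. (23) for each of the three fields. As $(\xi_1,\xi_2)=\mathrm{Re}(f,g)$, each product is half the real part of a sum of two terms. One is a Hermitian product, given by Eq. (21), and the other is an unconjugated product.

*The field $V_E$.* In the plane, $\delta\kappa=f''+\kappa^2f=-qf-\kappa'u$. Allowing for the change of arc length,

$$
D_1f=-H_1\delta\kappa+2\kappa\kappa''f+(\kappa f)'\kappa'=\nu qg .
$$

Out of the plane, the displaced frame acquires the twist $\kappa g'$, and

$$
D_2g=g''''+(\tfrac32\kappa^2-\lambda)g''+3\kappa\kappa'g'=-(H_1g')'=\nu qf .
$$

The average is $\frac12\nu q(\nu^2+\langle P^2\rangle+I)$.

*The field $\psi$.* Here $D_1=D_2=\partial_s^2$. We have $\mathrm{Re}(\bar fg'')=-\nu q(P+\kappa^2)$, while $\langle fg''\rangle=i\zeta\langle ff'\rangle=0$. The average is $-\nu q(q+\lambda+M/2)$.

Since $gf''+fg''=2(\lambda-\kappa^2)fg-\nu(f^2+g^2)$, we also obtain

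$$
2\langle\kappa^2fg\rangle=-\nu I. \tag{24}
$$

*The field $|\psi|^2\psi$.* Here $D_1=3\kappa^2\partial_s^2+2\kappa^4$ and $D_2=\kappa^2\partial_s^2$. By Eq. (19), the integrand is

$$
(4\lambda\kappa^2-3\kappa^4)\xi_1\xi_2-\nu\kappa^2(\xi_1^2+3\xi_2^2).
$$

By Eq. (21), its Hermitian version is $-4\nu q(q+\lambda)\kappa^2-\nu(\kappa^3\kappa')'$. By Eq. (20), its unconjugated version is $-4q\kappa^2fg-(\kappa^3ug)'$. With Eq. (24), the average is $\nu q[I-2(q+\lambda)M]$.

Inserting the three averages into Eq. (23) and restoring units proves Eq. (13).

### B.5 Sign of the growth rates

Let $m\le0.36$. Then $1.86m\le M\le2m$ by Eq. (18), and $k^2\equiv\pi^2/K^2>3.2$.

We first show that $q>2$. It suffices to consider $n=2$, for which $f=g'/(i\zeta)$ has period $2K$ and zero mean. Wirtinger's inequality gives

$$
\langle|f'|^2\rangle\ge k^2\langle|f|^2\rangle,\qquad \langle\kappa''^2\rangle\ge\tfrac14k^2\langle\kappa'^2\rangle .
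$$

From $H_1f=\nu g$ and Eq. (21), $\langle|f'|^2\rangle=\nu^2(q+M)-\langle\kappa''^2\rangle$. Therefore

$$
\nu^2\Big(1-\frac{q+M}{k^2}\Big)\le\frac34\langle\kappa'^2\rangle\le\frac{3m}{2}.
$$

Suppose $q\le2$. As $\nu^2=(q-1)^2+4mq$, this implies $(q^2-0.56q+1)(2.48-q)\le1.728$. But that cubic exceeds $1.86$ on $[0,2]$. So $q>2$, and

$$
\nu^2\ge1+8m,\qquad \langle P\rangle\ge1+m,\qquad \nu^2+\langle P^2\rangle\ge2+10m. \tag{25}
$$

Next we bound $I$. Put $y=\kappa^2$. Averaging $(fg)'$ gives $\langle\kappa ug\rangle=i\zeta I$. By Eq. (20),

$$
y'u^2=2\nu\kappa ug-2(q+\lambda)uu'+yuu',
$$

whence $\langle y'u^2\rangle=\frac43i\zeta\nu I$. On each half of $[0,2K]$, $y$ runs monotonically between $0$ and $4m$. So

$$
|I|\le\frac{3}{4\zeta\nu K}\int_0^{4m}(\nu^2-P^2)\,dy=\frac{6m^2(q+1-2m/3)}{\zeta\nu K}\le\frac{8.11\,m^2}{\sqrt{1+8m}}. \tag{26}
$$

The last step uses $K\ge\pi/2$ and the decrease of $(q+1)/(\zeta\nu)$ for $q\ge2$.

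The ratio of the last bound in Eq. (25) to that in Eq. (26) decreases with $m$, and still exceeds $10$ at $m=0.36$. Also,

$$
(4M-2\rho)(q+\lambda)-\rho M\ge1.44m(1+2m)-6m^2>0 .
$$

For $0\le\beta\le11/2$ we have $|1-2\beta|\le10$, so the braces in Eq. (13) are positive for every $n$. With A.3 and Eq. (11), this proves stability from onset to the fold for $2e_1/3<b_1\le5e_1$.

Finally, restore twist and let $m$ be small. Then $\kappa=O(\sqrt m)$, while $w$ and $\Phi+\lambda$ are $O(m)$. The forcing of the twist perturbation has coefficients $O(\sqrt m)$, so $\|\delta w\|_1\le C\sqrt m\,\|\xi\|_2$ uniformly in $n$.

In the average in Eq. (22), the field $-e_1V_E$ contributes $-e_1\nu q\langle|\xi|^2\rangle$. Imaginary multiples of $V_E$ and $\psi$ contribute nothing. All other terms are bounded by

$$
Cm\|\xi\|_0\|\xi\|_3\le C'm\,\nu^{3/2}\langle|\xi|^2\rangle .
$$

Since $q>2$ and $\nu\le q+1$, every vibration mode is damped below some $m_1>0$. This bound is independent of $n$ and locally uniform in the coefficients of Eqs. (2). For small enough $|C_1|$, the rising part of the branch below $L_*$ next to the minimum of $\mathcal L$ lies in $m<m_1$. This completes the derivation of Eq. (14).
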